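\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\core}{\mathrm{core}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Solving Linear Systems of Equations with an Optimal Number of Quantum Queries for Every Sparsity Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The HHL algorithm and its successors prepare the solution of a linear system at a cost governed by the longest row of the matrix. For condition number $\kappa$, error $\epsilon$ and at most $s$ entries per row, the best general bound is $O(K\sqrt s)$ queries, where $K=\kappa\log(1/\epsilon)$. This is optimal for the worst arrangement of the entries. We present an algorithm that adapts to a given arrangement, and we prove that it is optimal, up to an absolute constant, for every pattern of unknown entries of a Hermitian matrix. Its cost is always $O(K\sqrt s)$ and can be polynomially smaller. A pattern with $m$ entries needs $O(\sqrt{mK}+Km^{1/4})$ queries and a planar pattern in dimension $N$ needs $O(\sqrt{NK})$, however long the rows are. The lower bound holds in every dimension. In particular, dense systems have complexity $\Theta(\min\{N^2,K\sqrt N\})$.

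\vspace{0.1cm}
\noindent\textbf{Keywords}: Quantum Computing; Systems of Linear Equations; HHL; Query Complexity.
\end{abstract}

\maketitle

\section{Introduction}

In 2009, Harrow, Hassidim and Lloyd (HHL) showed how to prepare a quantum state proportional to the solution of $A\vec x=\vec b$ \cite{HHL}. The tutorial of Galv\~ao \emph{et al.}~\cite{tutorial} derives their algorithm and discusses its cost $O(\log(N)s^2\kappa^2/\epsilon)$. Here $N$ is the dimension, $s$ the largest number of entries in a row, $\kappa$ the condition number and $\epsilon$ the error. The tutorial lists the need for a small $s$ among the limitations of the method.

The number of queries to $A$ has been reduced many times \cite{Amb,CKS,Low19,Costa,Dalzell}. Recently, Bravo-Prieto, Harrow and Kothari \cite{BHK}, and independently Berry, Rawat, Simon and Low \cite{BRSL}, reached $O(K\sqrt s)$ with $K=\kappa\log(1/\epsilon)$. Matching lower bounds appear in \cite{BHK,BRSL,Patel}, following \cite{Mori}. Other recent works treat the cost of preparing $\vec b$ \cite{GJL,MQSP} and positive-definite matrices \cite{PD}.

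However, these lower bounds use specially built matrices whose dimension grows with $K$. They do not determine the cost for the pattern of entries that a given problem has. One full row, such as a global constraint or a hub in a network, already makes $s=N$. The bound $K\sqrt s$ then treats the matrix as dense. Childs and Kothari used the graph of a matrix to simulate some non-sparse Hamiltonians \cite{CK}, but we know of no tight bounds for linear systems with general patterns.

In this work we determine the query complexity for every pattern. The algorithm first learns a rough description of where the weight of the long rows lies. It uses this description to choose nonuniform amplitudes in the enlarged system of \cite{BHK}. The lower bound hides a counting problem inside the given pattern.

Section~\ref{sec:alg} states the result and derives the algorithm, and Sec.~\ref{sec:ex} gives an example. Section~\ref{sec:comp} proves optimality, compares the result with earlier bounds and discusses its limitations. Section~\ref{sec:fin} concludes. Four technical lemmas are proved in the appendices.

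\section{The Algorithm\label{sec:alg}}

\subsection{Linear Systems with a Given Pattern}

A \emph{pattern} is a graph $G$ on $\{1,\dots,N\}$ with $m$ edges, loops allowed. The degree $d_i$ is the number of edges containing $i$, and $s=\max_id_i$. The input is a Hermitian matrix with $\|A\|\le1$ and $\|A^{-1}\|\le\kappa$. If $\{i,j\}$ is an edge, the entry $A_{ij}$ is unknown and is supplied exactly by the usual oracle
\begin{equation}
\ket{i,j,z}\mapsto\ket{i,j,z\oplus A_{ij}}.
\end{equation}
The pattern, the other entries (typically zeros) and the unit vector $\ket b$ are known. Only queries to $A$ are counted.

The output must be within trace distance $\epsilon\le1/3$ of $\ket x\propto A^{-1}\ket b$, without postselection. Let $Q_G(\kappa,\epsilon)$ be the least worst-case number of queries that suffices for every choice of the known data. We write
\begin{equation}
L=\ln(1/\epsilon),\qquad K=\kappa L .
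\end{equation}

For an integer $D\ge1$, the \emph{core} is the largest subgraph of $G$ in which every degree exceeds $D$. Let $\core(D)$ be its number of edges, and let $\vol(D)=\sum_{i:\,d_i>D}d_i$. Define
\begin{equation}\label{eq:Phi}
\Phi_G(K)=\min\left\{m,\ \min_{D\ge1}\left[K\sqrt D+\core(D)+\frac{\vol(D)}{\sqrt D}\right]\right\}.
\end{equation}

\begin{theorem}\label{thm:main}
For every pattern, $Q_G(\kappa,\epsilon)=O(\Phi_G(K))$. If $\kappa$, $1/\epsilon$ and $m$ exceed an absolute constant, then
\[
Q_G(\kappa,\epsilon)=\Theta(\Phi_G(K)).
\]
The implied constants do not depend on $G$, $N$, $\kappa$ or $\epsilon$.
\end{theorem}

The choice $D=s$ in Eq.~\eqref{eq:Phi} gives $K\sqrt s$, and a smaller $D$ can give much less. The upper bound extends to non-Hermitian matrices through the usual Hermitian dilation \cite{HHL}.

\subsection{Overview of the Algorithm}

Reading the whole matrix takes $m$ queries. It therefore suffices to fix $D$ and achieve the bracket in Eq.~\eqref{eq:Phi}. There are four steps.
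\begin{enumerate}
\item \textbf{Core Reading}: queries the entries of the core, at cost $\core(D)$.
\item \textbf{Weight Estimation}: chooses a distribution over the remaining entries of each row, at cost $O(\vol(D)/\sqrt D+L\sqrt D)$.
\item \textbf{System Enlargement}: builds a system of condition number $O(\kappa\sqrt D)$ whose block encoding costs $O(1)$ queries.
\item \textbf{Solution Extraction}: solves that system and recovers $\ket x$, at cost $O(K\sqrt D)$.
\end{enumerate}
A block encoding of a matrix is a unitary containing it as the block in which the ancillas are zero. We use two published algorithms.
\begin{itemize}
\item \emph{Exact search} \cite{BHMT,GW}: if at most $k$ of $\mu$ bits are ones, all the ones can be found with certainty using $O(\sqrt{k\mu})$ queries.
\item \emph{Block-encoded solver} \cite{Costa}: given a block encoding of a matrix with singular values in $[\gamma,1]$, $O(1/\gamma)$ calls produce, with success probability at least $1/2$, a state within trace distance $1/10$ of the solution.
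\end{itemize}

\subsection{Core Reading}

Repeatedly delete a vertex that has at most $D$ remaining edges, and orient those edges away from it. What is left is the core, whose entries we query. Now $A=A_0+A_1$, where $A_1$ consists of the entries on the oriented edges and $A_0$ is known. Every vertex is the tail of at most $D$ arcs.

Call an arc $j\to i$ \emph{hard} if $j\ne i$ and $d_i>D$. There are at most $\vol(D)$ hard arcs. Pack them greedily into
\begin{equation}
n=\lfloor\vol(D)/D\rfloor+1
\end{equation}
groups of at most $2D$ arcs each, keeping arcs with the same tail together. For a hard arc $e=(j\to i)$, let $g(e)$ be its group, and put $i(e)=i$ and $B_e=|A_{ij}|^2$. Since $\|A\|\le1$, the numbers $B_e$ with a given head sum to at most $1$.

\subsection{Weight Estimation}

We seek numbers $p_{ij}>0$, one for each ordered pair $(i,j)$ whose edge is outside the core, such that for all $i$ and $j$
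\begin{equation}\label{eq:weights}
\sum_jp_{ij}\le1,\qquad \sum_i\frac{|A_{ij}|^2}{p_{ij}}\le400D,\qquad \max\{p_{ij},p_{ji}\}\ge\frac1{3D}.
\end{equation}
Uniform weights $p_{ij}=1/d_i$ would only bound the middle sum by $s$. Finding the largest entries first, as in \cite{Ham,AGN}, is not enough, because many moderate entries from different long rows can meet in one column. We give such columns more weight. This takes weight from other columns, so the correction has to be iterated.

The following counting routine has no factor $\log n$, and its confidence parameter is added to $n$. It is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
Consider $n$ groups of at most $2D$ bits, with $c_g$ ones in group $g$, and let $k,\ell\ge1$. With $O((n+\ell)\sqrt D/k^{1/4})$ queries one can find numbers $\bar c_g$ which, with probability at least $1-e^{-\ell}$, satisfy
\[
c_g\le\bar c_g\le4c_g+k\qquad\text{for all }g.
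\]
If $k\ge2D$, the routine returns $\bar c_g=2D$ and makes no queries.
\end{lemma}

We work in rounds $r=0,1,\dots$, starting from $t^{(0)}_g=1$. Round $r$ receives numbers $t_g^{(r)}\ge0$ with $\sum_gt_g^{(r)}\le8^{-r}n$, and defines
\begin{equation}
S_i^{(r)}=\sum_{e:\,i(e)=i}t^{(r)}_{g(e)},\qquad w_e=\frac{8^r}{2D}\,B_e\,S^{(r)}_{i(e)} .
\end{equation}
Each $w_e$ is computed from one entry of $A$. Moreover $\sum_eB_eS^{(r)}_{i(e)}\le\sum_iS_i^{(r)}\le2D\sum_gt_g^{(r)}$, so $\sum_ew_e\le n$.

The set $\mathcal R_r=\{e:w_e>2^r\}$ has at most $n/2^r$ elements. We find it by exact search and read its entries, using $O(n\sqrt D\,2^{-r/2})$ queries. Next, for each integer $a\ge0$, we apply Lemma~\ref{lem:count} to the bits indicating $2^{r-a-1}<w_e\le2^{r-a}$, with
\[
k=2^{r+a/2},\qquad \ell=L+r+a+2 .
\]
Call the answers $\bar c_{g,a}$, and put $\bar w_g=\sum_a2^{r-a}\bar c_{g,a}$. If all calls succeed, then
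\begin{equation}\label{eq:wbar}
\sum_{e\in g\setminus\mathcal R_r}w_e\ \le\ \bar w_g\ \le\ 8\sum_{e\in g}w_e+4^{r+1}.
\end{equation}
We set
\begin{equation}
t_g^{(r+1)}=8^{-r-2}\max\{0,\bar w_g-4^{r+1}\}.
\end{equation}
The right side of Eq.~\eqref{eq:wbar} gives $\sum_gt_g^{(r+1)}\le8^{-r-1}n$, as the next round requires. The left side gives
\begin{equation}\label{eq:round}
\sum_{e\in g\setminus\mathcal R_r}B_eS^{(r)}_{i(e)}\le128D\,t_g^{(r+1)}+8D\,2^{-r}.
\end{equation}
We stop after the first round with $2^r\ge2D$. In that round $\bar w_g\le4^{r+1}$, so $t^{(r+1)}=0$.

The failure probabilities sum to at most $\sum_{r,a}e^{-L-r-a-2}<\epsilon/2$. The costs decrease geometrically in $r$ and $a$, and their total is $O((n+L)\sqrt D)$.

Let $t_g=\sum_rt_g^{(r)}$, $S_i=\sum_rS_i^{(r)}$ and $\mathcal R=\bigcup_r\mathcal R_r$. Summing Eq.~\eqref{eq:round} and using $t_g^{(0)}=1$, we obtain
\begin{equation}\label{eq:super}
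\sum_{e\in g\setminus\mathcal R}B_eS_{i(e)}\le128D\,t_g\qquad\text{for every group }g.
\end{equation}
The weights are
\begin{equation}
p_{ij}=\begin{cases}\dfrac13\left(\dfrac{t_{g(e)}}{S_i}+B_e\,\mathbf 1[e\in\mathcal R]\right)&\text{if }e=(j\to i)\text{ is a hard arc},\\[2mm] \dfrac1{3D}&\text{otherwise.}\end{cases}
\end{equation}

We check Eq.~\eqref{eq:weights}. The second case occurs only if $i$ is the tail of the edge or $d_i\le D$, hence at most $D$ times for each $i$. This gives the first condition. The third holds because the tail of every arc falls in the second case. For the middle condition, fix $j$. Pairs in the second case contribute at most $3D\sum_i|A_{ij}|^2\le3D$. At most $D$ arcs of $\mathcal R$ leave $j$, and each contributes at most $3$. The other hard arcs leaving $j$ lie in one group, so by Eq.~\eqref{eq:super} they contribute at most $384D$.

\subsection{System Enlargement}

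This step is the construction of \cite{BHK}, with our weights in place of uniform ones. Put $\Lambda=20\sqrt D$. Using a basis state $\ket{i,j}$ for each pair that has a weight, define
\begin{equation}
V_c\ket j=\sum_i\sqrt{p_{ji}}\,\ket{i,j},\qquad V_r\ket i=\sum_j\sqrt{p_{ij}}\,\ket{i,j},\qquad R\ket{i,j}=\frac{A_{ij}}{\Lambda\sqrt{p_{ij}p_{ji}}}\ket{i,j}.
\end{equation}
Then $V_r^\dagger RV_c=A_1/\Lambda$. Each of $V_c$, $V_r$, $RV_c$ and $R^\dagger V_r$ has orthogonal columns, so Eq.~\eqref{eq:weights} shows that all four are contractions. It also gives $\|R\|^2\le3D$. It follows that $\|A_0\|\le1+\Lambda\le2\Lambda$. The diagonal matrix $\Gamma=(I+R^\dagger R)^{1/2}$ satisfies $\|\Gamma\|\le2\sqrt D$ and $\|\Gamma V_c\|\le\sqrt2$. Consider
\begin{equation}
M=\begin{pmatrix}\Gamma^{-1}&-V_c\\ V_r^\dagger R\,\Gamma^{-1}&A_0/\Lambda\end{pmatrix}.
\end{equation}
The matrices $V_c$, $V_r$ and $A_0$ are known. The matrices $\Gamma^{-1}$ and $R\Gamma^{-1}$ are diagonal contractions, and each of their entries depends on one entry of $A$. The four blocks thus have encodings with normalizations $1,1,1,2$. Their linear combination encodes $M/10$ exactly with $O(1)$ queries, and $\|M\|\le5$.

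The equation $M(z,y)=(f_1,f_2)$ has the unique solution
\begin{equation}
y=\Lambda A^{-1}(f_2-V_r^\dagger Rf_1),\qquad z=\Gamma f_1+\Gamma V_cy .
\end{equation}
Therefore $\|M^{-1}\|\le\sqrt6\,\kappa\Lambda+2\sqrt D\le3\kappa\Lambda$. Let $\ket\psi$ be the normalized solution for the right-hand side $\ket{b'}=(0,\ket b)$. Its second block is proportional to $\ket x$ and has squared norm at least $1/3$.

\subsection{Solution Extraction\label{sec:extract}}

The singular values of $M/10$ lie in $[\gamma,1/2]$, where $\gamma=1/(30\kappa\Lambda)$. As in \cite{SSO,Dalzell}, the matrix $W=(I-\ket{b'}\bra{b'})M/10$ has kernel spanned by $\ket\psi$. By interlacing, its other singular values also lie in $[\gamma,1/2]$.

To avoid postselection without a second factor of $L$, we use the next lemma. It is an instance of the transducer method \cite{BJY}, in the analytic form developed in \cite{MQSP,BRSL} and the works cited there. Appendix~\ref{app:refl} contains a proof.

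\begin{lemma}\label{lem:refl}
Let $W$ be block encoded, with nonzero singular values in $[\gamma,1/2]$ and $\gamma\le1/10$. A unitary circuit made of known gates and $\ell\ge1$ controlled reflections about $\ker W$ can be applied with error $e^{-\ell}$ using $O(\ell/\gamma)$ calls.
\end{lemma}

Run the block-encoded solver for $M/10$ independently $\ell=\lceil20L\rceil$ times. Each output has fidelity at least $1/3$ with $\ket\psi$. Test each copy coherently for being $\ket\psi$, using one controlled reflection, and then for lying in the second block. A copy passes both tests with probability at least $1/9$, and it is then exactly $\ket x$. Output the first copy that passes.

No copy passes with probability at most $(8/9)^\ell\le\epsilon/4$, and Lemma~\ref{lem:refl} adds an error of at most $\epsilon/4$. Together with Weight Estimation, the total error is at most $\epsilon$. This step uses $O(L/\gamma)=O(K\sqrt D)$ queries. Every subroutine has a query budget fixed in advance, so the upper bound of Theorem~\ref{thm:main} follows.

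\section{Worked Example\label{sec:ex}}

An arrowhead matrix has nonzero entries only on the diagonal and in the first row and column, so $s=N$. Let $K\le N$ and $D=\lceil N/K\rceil$. With a single long row, suitable weights can be found in one round.

At most $K$ indices $j\ge2$ have $|A_{1j}|^2>D/N$. Exact search finds the set $\mathcal R$ of these indices with $O(\sqrt{NK})$ queries. For $j\ge2$, put
\begin{equation}
p_{1j}=\frac13\left(\frac1N+|A_{1j}|^2\,\mathbf 1[j\in\mathcal R]\right),\qquad p_{11}=p_{j1}=p_{jj}=\frac13 .
\end{equation}
Every middle sum in Eq.~\eqref{eq:weights} is at most $3D+3$, and the other two conditions are immediate. The remaining steps cost $O(K\sqrt D)=O(\sqrt{NK})$. For $K=\sqrt N$, the earlier bound $K\sqrt s=N$ is no better than reading the matrix, while the new cost is $O(N^{3/4})$.

\section{Computational Complexity of the Problem\label{sec:comp}}

We now prove the lower bound, using the polynomial method \cite{Beals}. We build matrices on which a solver approximates a function of high degree in about $n$ bits, and we hide those bits among many more entries. In this section $n$ is a new parameter, and $|z|$ denotes Hamming weight.

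\subsection{Polynomials and Random Restrictions}

The two lemmas below are proved in Appendix~\ref{app:poly}.

\begin{lemma}\label{lem:deg}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $1\le\ell\le c_0n$ be an integer, and put $w=(|z|-n)/\ell$ for $z\in\{0,1\}^{2n}$. Let $h(z)$ be a polynomial of degree at most $4$ with $0\le h\le c_0$ on the cube. Then no real polynomial $P$ of degree at most $c_0n$ satisfies both $|P|\le2$ on the cube and
\[
\left|P(z)-\frac1{1+w^2+h(z)}\right|\le c_0^{\,\ell}\qquad\text{whenever }|w|\le2 .
\]
\end{lemma}

Fix $0<\rho\le1/2$ and $0\le q_0\le1/2$. A \emph{random restriction} $(S,\xi)$ of a bit string $y$ is drawn as follows, with all choices independent. Each position belongs to $S$ with probability $\rho$, and each bit $\xi_e$ is $1$ with probability $q_0$. The bits in $S$ stay free, and $y_e=\xi_e$ elsewhere. Put $q=\rho/2+(1-\rho)q_0$.

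\begin{lemma}\label{lem:hide}
For all $c\in(0,1]$ and $\beta\ge1$ there are $c',n_0>0$ such that the following holds for $n\ge n_0$. Let a quantum algorithm make at most $c'n\sqrt q/\rho$ queries to $y$. Except with probability $e^{-\beta n}$ over the restriction, either $|S|>2n$, or the restricted acceptance probability is everywhere within $e^{-n}$ of a real polynomial of degree at most $cn$.
\end{lemma}

\subsection{Hard Subgraphs}

\begin{proposition}\label{prop:hard}
There is an absolute constant $c\in(0,1)$ such that the following holds when $\kappa$, $1/\epsilon$ and the integer $n\le cK$ exceed an absolute constant. Let $H$ be a subgraph of $G$ with $\mu\ge2n$ edges and at most $N/2$ vertices.
\begin{itemize}
\item[(I)] If $H$ has $\nu\le200n$ vertices, then $Q_G=\Omega(\min\{\mu,\,n\sqrt{\mu/\nu}\})$.
\item[(II)] If $H$ is bipartite with sides $X$ and $Y$, where $|X|\le200n$ and all degrees in $Y$ are at most $\mu/(2n)$, then $Q_G=\Omega(\sqrt{n\mu})$.
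\end{itemize}
\end{proposition}

\begin{proof}
\emph{Test matrices.} Let $U$ and $Y$ be disjoint sets of vertices of $H$, and let $U'$ be a set of $|U|$ vertices outside $H$. Let $u$ be a real unit vector indexed by $U$, and let $0<\delta\le1$. On the coordinates $U,Y,U'$ set
\begin{equation}\label{eq:test}
A=\frac13\begin{pmatrix}E&F&B\\F^T&-I&0\\B&0&0\end{pmatrix},\qquad B=I-(1-\delta)uu^T,\qquad \ket b=\begin{pmatrix}0\\0\\u\end{pmatrix},
\end{equation}
and let $A$ be the identity on the other coordinates. Here $E=E^T$ and $F$ are real contractions, so $\|A\|\le1$. Put $Z=E+FF^T$ and $w=u^TZu/\delta$. The solution of $3A(x_1,x_2,x_3)=(f_1,f_2,f_3)$ is
\[
x_1=B^{-1}f_3,\qquad x_2=F^Tx_1-f_2,\qquad x_3=B^{-1}(f_1+Ff_2)-B^{-1}ZB^{-1}f_3 .
\]
Splitting along $u$ and $u^\perp$ gives $\|B^{-1}ZB^{-1}\|=O((1+|w|)/\delta)$. Hence $\|A^{-1}\|=O(1/\delta)$ when $|w|\le2$. Also $\ket x\propto(u,F^Tu,-B^{-1}Zu)$, so measuring $\ket x$ gives an index in $U$ with probability
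\begin{equation}\label{eq:prob}
\frac1{1+w^2+h},\qquad h=\|F^Tu\|^2+\|B^{-1}(I-uu^T)Zu\|^2 .
\end{equation}

\emph{Reduction.} Give each edge $e$ of $H$ a bit $y_e$. Put $\rho=n/\mu$ and $n'=\lfloor n/10\rfloor$, and let $a>0$ be a small constant. A \emph{family} consists of $U,Y,u$, a number $\alpha\in[a^2/(2n),4a/n]$, and matrices $E(y),F(y)$ that are affine in $y$, where $y_e$ affects only the entries at $e$. A restriction \emph{suits} the family if $|S|\le2n$ and one can set all but $2n'$ bits of $S$ to zero so that, for all values $z$ of the remaining bits,
\begin{equation}\label{eq:suit}
\|E\|,\|F\|=O(a),\qquad u^TZu=\alpha(|z|-n').
\end{equation}
In each case we shall choose $q_0$ and find a family that is suited with probability greater than $e^{-\beta n}$, for an absolute constant $\beta$. We first show that this implies
\begin{equation}\label{eq:goal}
Q_G=\Omega(n\sqrt q/\rho)=\Omega(\mu\sqrt q).
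\end{equation}

Fix $a$ so small that Eq.~\eqref{eq:suit} makes $E$ and $F$ contractions and forces $h\le c_0$. Note that $h$ has degree at most $4$ in $z$. Let $\ell=\lfloor c_1\min\{L,n\}\rfloor$ and $\delta=\alpha\ell$. For a small constant $c_1$ and large $L$ and $n$, we have
\[
1\le\ell\le c_0n',\qquad \delta\le1,\qquad \epsilon+e^{-n}\le c_0^{\,\ell}.
\]
On a suitable restriction, $w=(|z|-n')/\ell$. For $|w|\le2$ we get $\|A^{-1}\|=O(1+n/L)$, which is at most $\kappa$ if $c$ is small and $\kappa$ is large.

Run a solver on the family, and accept if its output is measured in $U$. The known data do not depend on $y$, and a query to $A$ costs $O(1)$ queries to $y$. The acceptance probability lies in $[0,1]$ for every $y$. On a suitable restriction it is within $\epsilon$ of Eq.~\eqref{eq:prob} whenever $|w|\le2$. If Eq.~\eqref{eq:goal} failed, Lemma~\ref{lem:hide} would give a suitable restriction on which this probability is within $e^{-n}$ of a polynomial of degree at most $c_0n'$. That contradicts Lemma~\ref{lem:deg}, applied with $n'$.

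\emph{Case (I).} Take $q_0=\min\{1/2,\,n^2/(\mu\nu)\}$ and $Y=\emptyset$. For $e=\{i,j\}$ let $J_e=\ket i\bra j+\ket j\bra i$, and put $\Xi=\sum_e(\xi_e-q_0)J_e$. For sign vectors $f$ and $g$, the number $f^T\Xi g$ is a sum of independent centered terms bounded by $2$, with total variance at most $4n^2/\nu$. Since $\nu\le200n$, Bernstein's inequality gives $\Pr[f^T\Xi g>Cn]\le e^{-5\nu}$ for a large absolute constant $C$. There are $4^\nu$ pairs of sign vectors, and $|S|$ is binomial with mean $n$. Thus, with probability at least $3/4$,
\begin{equation}\label{eq:event}
\max_{f,g\in\{\pm1\}^\nu}f^T\Xi g\le Cn\qquad\text{and}\qquad n/2\le|S|\le2n .
\end{equation}

On this event, Grothendieck's factorization theorem \cite{Pisier} provides probability vectors $\pi,\pi'$ such that, for all real $f$ and $g$,
\begin{equation}\label{eq:groth}
|f^T\Xi g|\le2Cn\Big(\sum_i\pi_if_i^2\Big)^{1/2}\Big(\sum_i\pi'_ig_i^2\Big)^{1/2}.
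\end{equation}
We use it to discard some vertices, following an idea of \cite{LLV}. Let $k_i$ be the $i$th row sum of $\sum_{e\in S}J_e$, and let
\[
U=\{i:\ k_i>0,\ \pi_i+\pi_i'\le8k_i/n\}.
\]
Then $\sum_{i\notin U}k_i\le n/4$, so at least $n/4$ edges of $S$ lie inside $U$. Keep $2n'$ of them free. Put $\sigma=\sum_{i\in U}k_i\in[n/2,4n]$, $u_i=\sqrt{k_i/\sigma}$, $\Delta=\mathrm{diag}(k_i)_{i\in U}$ and
\[
\hat E(y)=\Delta^{-1/2}\sum_{e\subseteq U}(y_e-q_0)J_e\ \Delta^{-1/2}.
\]
Equation~\eqref{eq:groth} gives $\|\hat E(\xi)\|\le16C$. Changing bits in $S$ changes the middle sum by a symmetric matrix with absolute row sums at most $k_i$, so it changes $\hat E$ by at most $1$ in norm. Hence $\|\hat E\|\le16C+1$ on the whole restriction. Moreover,
\[
u^T\hat Eu=\frac2\sigma\sum_{e\subseteq U}(y_e-q_0)=\frac2\sigma(|z|-n')+\lambda ,
\]
where $\lambda$ does not depend on $z$. Taking $|z|=n'$ shows that $|\lambda|\le16C+1$. So $E=a(\hat E-\lambda I)$ satisfies Eq.~\eqref{eq:suit} with $\alpha=2a/\sigma$.

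This family depends on the restriction only through $(k_i)$, $U$ and $\lambda$. There are at most $2^{204n}$ choices of $(k_i)$ and $2^{200n}$ choices of $U$. Given these, $\lambda$ lies in a progression of step $2/\sigma$, so it has $O(n)$ values. One family is therefore suited with probability $e^{-O(n)}$. Since $q\ge q_0/2$, Eq.~\eqref{eq:goal} proves (I).

\emph{Case (II).} Take $q_0=0$. A vertex of $Y$ with degree $d$ has $\rho d\le1/2$, so it meets two or more edges of $S$ with probability at most $\rho d/4$. These events are independent, and with probability at least $e^{-n/2}$ none occurs. Condition on this. The vertices of $Y$ remain independent, and each meets $S$ with probability $\rho d/(1-\rho+\rho d)\in[\rho d/2,\rho d]$. By Chebyshev's inequality, $n/4\le|S|\le2n$ with conditional probability at least $3/4$.

Let $k_i$ be the number of edges of $S$ at $i\in X$. Put $U=\{i:k_i>0\}$, $\sigma=\sum_ik_i$, $u_i=\sqrt{k_i/\sigma}$ and
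\[
F_{ij}=a\,y_{\{i,j\}}/\sqrt{k_i},\qquad E=-(a^2n'/\sigma)I ,
\]
with $F_{ij}=0$ off the edges of $H$. Keep any $2n'$ bits of $S$ free. No column of $F$ has two nonzero entries, so $FF^T$ is diagonal with entries at most $a^2$, and $u^TFF^Tu=a^2|z|/\sigma$. Thus Eq.~\eqref{eq:suit} holds with $\alpha=a^2/\sigma$. The family depends only on $(k_i)$, so again one family is suited with probability $e^{-O(n)}$. Now $q=n/(2\mu)$, and Eq.~\eqref{eq:goal} proves (II).
\end{proof}

\subsection{Optimality for Every Pattern}

Let $k=\lfloor\min\{cK,m\}\rfloor$, $n=\lfloor k/80\rfloor$ and $\Phi=\Phi_G(k)$. If $k=m$ then $\Phi=m$, and in general $\Phi\ge(k/K)\Phi_G(K)$. It therefore suffices to prove $Q_G=\Omega(\Phi)$.

A random set of $\lfloor N/2\rfloor$ vertices contains any given edge with probability at least $1/10$. So any subgraph can be cut down to at most $N/2$ vertices while keeping a tenth of its edges. We do this before each use of Proposition~\ref{prop:hard}. Note also that $2k\le200n$ for large $k$.

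If $\Phi<3k$, apply (I) to any $k$ edges. This gives $Q_G=\Omega(k)$, as required. Otherwise put $D=\lfloor(\Phi/3k)^2\rfloor\ge1$. Then $k\sqrt D=\Theta(\Phi)$, and Eq.~\eqref{eq:Phi} gives
\begin{equation}
\core(D)+\vol(D)/\sqrt D\ge2k\sqrt D .
\end{equation}

Suppose first that $\vol(D)<kD$, so that $\core(D)\ge k\sqrt D$. The number of vertices of the core is at most $\vol(D)/D<k$, and also at most $2\,\core(D)/D$. Case (I), applied to the core, gives $Q_G=\Omega(k\sqrt D)$.

Suppose instead that $\vol(D)\ge kD$. Then some set of at most $k$ vertices has degree sum at least $kD$. Keep exactly $\lceil kD/2\rceil$ of the edges that meet it. Add to the set all vertices with more than $D$ kept edges, and call the result $X$. We have $|X|\le2k$. Either $kD/4$ kept edges lie inside $X$, or $kD/4$ kept edges have exactly one end in $X$. After cutting down, $\mu\ge kD/40$ of them remain. In the first situation (I) applies. In the second, the degrees outside $X$ are at most $D\le\mu/(2n)$, so (II) applies. Both give $Q_G=\Omega(k\sqrt D)$, which completes the proof of Theorem~\ref{thm:main}. \qed

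\subsection{Comparison with Earlier Algorithms}

Suppose that every subgraph of $G$ has a vertex of degree at most $d$. Then $\core(D)=0$ for $D\ge d$, and $\vol(D)\le2m$ always. Choosing $D=\max\{d,\lceil m/K\rceil\}$ gives
\begin{equation}
Q_G=O\big(K\sqrt d+\sqrt{mK}\big).
\end{equation}
One can always take $d\le\sqrt{2m}$, and $d=6$ for a planar graph with loops. For an $s$-regular pattern, $\core(D)=m$ whenever $D<s$, so $\Phi_G(K)=\min\{m,K\sqrt s\}$. Table~\ref{tab} compares the resulting bounds with the better of reading the matrix and using \cite{BHK,BRSL}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
\textbf{Pattern}&\textbf{Earlier upper bound}&\textbf{Theorem~\ref{thm:main}}\\
\hline
Diagonal and $r$ full rows and columns, $1\le r\le K\le N$&$\min\{rN,K\sqrt N\}$&$\Theta(\sqrt{rNK})$\\
Planar&$\min\{N,K\sqrt s\}$&$O(\min\{\sqrt{NK},K\sqrt s\})$\\
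$m$ entries, rows of any length&$\min\{m,K\sqrt m\}$&$O(\min\{m,\sqrt{mK}+Km^{1/4}\})$\\
Dense&$\min\{N^2,K\sqrt N\}$&$\Theta(\min\{N^2,K\sqrt N\})$\\
\hline
\end{tabular}
\caption{Query bounds, with $K=\kappa\log(1/\epsilon)$.}\label{tab}
\end{table}

The argument also gives the dependence on the dimension in the sparse-access model of \cite{BHK}, where a second oracle lists $s$ possibly nonzero positions in each row.

\begin{corollary}\label{cor}
Let $\kappa$, $1/\epsilon$ and $s\le N$ exceed an absolute constant. In the sparse-access model, solving $s$-sparse $N\times N$ Hermitian systems without postselection takes $\Theta(\min\{Ns,K\sqrt s\})$ queries.
\end{corollary}

\begin{proof}
For the upper bound, either read the matrix or apply Sec.~\ref{sec:extract} to the enlarged matrix of \cite{BHK}. That matrix has an exact $O(1)$-query block encoding and inverse norm at most $5\kappa\sqrt s$, and its solution has weight at least $1/3$ on $\ket x$.

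For the lower bound, let $n=\lfloor\min\{cK,Ns/100\}\rfloor$, $|Y|=\lfloor N/4\rfloor$ and $|X|=\min\{2n,|Y|\}$. Join the $i$th vertex of $X$ to the vertices $i+1,\dots,i+\lfloor s/4\rfloor$ of $Y$, cyclically. Use (II) if $|X|=2n$, and (I) otherwise. This yields the stated bound, provided $B$ in Eq.~\eqref{eq:test} can be made sparse.

The $\nu$ vertices from which $U$ is selected all have the same degree. Given that an edge is in $S$, the expected value of $k_i$ at such an endpoint is $O(n/\nu)$, also under the conditioning in (II). Let $\bar k$ be a large constant times $n/\nu$. By Markov's inequality, with probability at least $9/10$, at most $n/100$ edges of $S$ meet a vertex with $k_i>\bar k$. Remove those vertices from $U$, which leaves at least $2n'$ usable edges, and raise the other $k_i$ to $\bar k$. The norm bounds still hold and $\sigma=\Theta(n)$, but now $u$ is uniform.

Take $B=\delta I+(1-\delta)\mathcal L$, where $\mathcal L$ is the Laplacian of a bounded-degree expander on $U$, scaled to norm at most $1$. The proof used only that $B$ is a symmetric contraction with $Bu=\delta u$ and a bounded inverse on $u^\perp$, so it goes through with different constants. Each row now has at most $s/4+O(1)\le s$ possibly nonzero positions, and these do not depend on $y$.
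\end{proof}

\subsection{Algorithm Limitations}

Theorem~\ref{thm:main} counts queries. We make no claim about gates, since the cost of implementing $V_c$, $V_r$ and $A_0$ depends on how the pattern is presented. The algorithm must know the pattern, or a graph containing it.

The lower bound for a general pattern is a worst case over the known entries, which need not vanish. In the dense case there are no known entries, and in Corollary~\ref{cor} the whole matrix is sparse.

Finally, Refs.~\cite{CKS,BHK} allow the solver to report failure with probability $1/2$. Our upper bound applies to that easier task as it stands. A constant number of repetitions transfers our lower bound at fixed error. The complexity of that task thus lies between $\Omega(\Phi_G(\kappa))$ and $O(\Phi_G(K))$. These agree for fixed small $\epsilon$, and we do not claim that they agree as $\epsilon\to0$.

\section{Final Considerations\label{sec:fin}}

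For a known pattern, the query complexity of a linear system is determined by the sizes of its cores and the total length of its long rows, through Eq.~\eqref{eq:Phi}. Long rows outside the core can be examined once, at a cost of $1/\sqrt D$ per entry, and afterwards behave like rows of length $D$. The lower bound shows that no other strategy gains more than a constant factor. It remains open whether the same cost can be reached when the positions of the entries must also be queried, and for which patterns the gate count can be kept close to the query count.

\appendix

\section{Simultaneous Counting\label{app:count}}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Pad every group to $2D$ bits. We first prove a claim about one stage. Suppose that at most $n$ groups are promised to satisfy $c_g\le h$, where $1\le h\le2D$. Then all their counts can be estimated within $h/8$, with total failure probability $e^{-\ell'}$, using $O((n+\ell')\sqrt D/h^{1/4})$ queries.

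Fix a function $\phi$ supported in $[-1,1]$, with $\|\phi\|_2=1$ and $|\hat\phi(\xi)|\le Ce^{-|\xi|^{3/4}}$. Such functions exist \cite{Ingham}. Let $\eta=\frac1{10}\sqrt{h/(2D)}$. The function $\eta^{-1/2}\phi(\omega/\eta)$ on the circle has Fourier coefficients $\beta_t=\sqrt{\eta/2\pi}\,\hat\phi(\eta t)$.

For each group, prepare a clock $\sum_{t\in\mathbb Z}\beta_t\ket t$. Apply the $t$th power of the group's Grover iterate to the uniform state, and measure the clock in the Fourier basis. The relevant eigenphases are $\pm2\theta$, where $\sin^2\theta=c_g/(2D)$ \cite{BHMT}. Because $\phi$ has compact support, the outcome $\omega$ is within $\eta$ of one of them with certainty. Consequently
\[
|2D\sin^2(\omega/2)-c_g|\le2D(\eta\sin\theta+\eta^2/4)\le h/8 .
\]

The $t$th power can be applied exactly with $O(X(t))$ queries, where $X(t)=\min\{|t|,\sqrt{hD}\}$. Indeed, for large $|t|$ we find all the ones by exact search, apply the power without queries, and reverse the search. Now $\eta X(t)\le\min\{\eta|t|,h\}\le h^{1/4}|\eta t|^{3/4}$, so
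\[
\sum_t|\beta_t|^2\exp\big(\eta X(t)/h^{1/4}\big)\le\frac{C^2\eta}{2\pi}\sum_te^{-|\eta t|^{3/4}}\le C'
\]
for an absolute constant $C'$. The clocks are in a product state. By Markov's inequality, the branches with
\[
\sum_gX(t_g)>T:=(n\ln C'+2\ell'+2)\,h^{1/4}/\eta
\]
have squared norm at most $e^{-2\ell'-2}$. We leave these branches idle, a truncation in the spirit of \cite{CGMSY}. This changes the state by at most $e^{-\ell'}$. On the other branches the query schedule depends only on the clocks, so they run in superposition with $O(T)$ queries. The clocks can be made finite with arbitrarily small further error. This proves the claim.

Start with $\bar c_g=h=2D$. While $h>k$, apply the claim to the groups with $\bar c_g=h$, and then halve $h$. If an estimate is at most $3h/8$, then $c_g\le h/2$, and we halve $\bar c_g$. Otherwise $c_g>h/4$, and $\bar c_g$ is final. At the end, $c_g\le\bar c_g\le\max\{4c_g,k\}$. In the stage with $2^jk<h\le2^{j+1}k$, use $\ell'=\ell+j+1$. Summing the costs and the failure probabilities over $j\ge0$ gives the lemma.
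\end{proof}

\section{Circuits with Many Reflections\label{app:refl}}

\begin{proof}[Proof of Lemma~\ref{lem:refl}]
Let $U_W$ be the block encoding, let $\Pi$ project on zero ancillas, and put $V=(2\Pi-I)(I-2U_W^\dagger\Pi U_W)$. Vectors in $\ker W$, with zero ancillas, are fixed by $V$. By Jordan's lemma, a right singular vector with singular value $\sigma>0$ lies in an invariant plane, which $V$ rotates through an angle with cosine $c=1-2\sigma^2\in[1/2,1-2\gamma^2]$.

Let $\mathcal U$ be the circuit and $\mathcal H$ its space. For each reflection, add as a direct summand a private copy of $\mathcal H$ with ancillas. Put $a=1-\gamma$ and $\tau=a^2$. Define a unitary $S$ in two steps. First apply $V$ to the appropriate register of every private summand, which takes $O(1)$ calls in total. Then run the circuit, replacing each reflection by the mixing matrix
\[
\begin{pmatrix}-\tau&\sqrt{1-\tau^2}\\ \sqrt{1-\tau^2}&\tau\end{pmatrix}
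\]
between $\mathcal H$ and the zero-ancilla part of that reflection's summand, under the same control.

Write $S$ in blocks, with index $0$ for $\mathcal H$ and $1$ for the private space. Define
\[
\mathcal F(\zeta)=S_{00}+\zeta S_{01}(I-\zeta S_{11})^{-1}S_{10}=\sum_{k\ge0}\mathcal F_k\zeta^k .
\]
For $|\zeta|<1$, this operator is characterized by the equation $S(\psi\oplus\zeta v)=\mathcal F(\zeta)\psi\oplus v$. Solve it one summand at a time. Amplitude that enters a summand along a singular vector returns multiplied by $f=\zeta$ on the kernel, and by $f=\zeta(c-\zeta)/(1-c\zeta)$ otherwise. Hence $\mathcal F(\zeta)$ is the circuit with each reflection replaced by the operator with eigenvalues $(f-\tau)/(1-\tau f)$. These equal
\[
\frac{\zeta-\tau}{1-\tau\zeta}\qquad\text{and}\qquad-\frac{\zeta^2-(1+\tau)c\,\zeta+\tau}{\tau\zeta^2-(1+\tau)c\,\zeta+1},
\]
respectively. At $\zeta=1$ they are $+1$ and $-1$, so $\mathcal F(1)=\mathcal U$.

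Since $0<c\le2a/(1+a^2)$, the quadratic numerator has conjugate zeros of modulus $a$. Up to sign, each eigenvalue is therefore a product of at most two Blaschke factors with zeros of modulus at most $a$. On the circle $|\zeta|=\varrho=a^{-1/2}$, such a factor has modulus at most $(\varrho-a)/(1-a\varrho)\le4$. Thus $\mathcal F$ is analytic on $|\zeta|\le\varrho$, with $\|\mathcal F\|\le16^\ell$.

Now take $4p$ slots, each a copy of $\mathcal H$, and apply $S$ in turn to each slot and a common private space. The block from slot $t'$ to slot $t\ge t'$ is $\mathcal F_{t-t'}$. Start uniformly on the first $p$ slots, and project on the uniform state over all slots. This block encodes $\frac12\sum_k\omega_k\mathcal F_k$, where $\omega_k$ equals $1$ up to $k=3p$ and falls linearly to $0$ at $k=4p$. We have
\[
\sum_k(1-\omega_k)\zeta^{-k}=\frac{\zeta^{1-3p}(1-\zeta^{-p})}{p(\zeta-1)^2},
\]
and the mean of $|\zeta-1|^{-2}$ on $|\zeta|=\varrho$ is $1/(\varrho^2-1)\le1/\gamma$. Cauchy's formula gives
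\[
\Big\|\mathcal U-\sum_k\omega_k\mathcal F_k\Big\|\le\frac{2\cdot16^\ell\varrho^{1-3p}}{p\gamma}=:\delta .
\]
One round of oblivious amplitude amplification \cite{BCCKS} maps an encoded block $X$ to $3X-4XX^\dagger X$, which here is $\mathcal U+O(\delta)$. The output state then has error $O(\sqrt\delta)$. Taking $p=\lceil C\ell/\gamma\rceil$, with $C$ a large constant, finishes the proof.
\end{proof}

\section{Polynomial Estimates\label{app:poly}}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
Let $g$ be an even polynomial of degree at most $2k$, with $|g|\le1$ on the integers of $[-k,k]$. Its central difference of order $2r$ at $0$ is at most $4^r$ in modulus. Stirling's interpolation formula then gives, for complex $x$,
\begin{equation}\label{eq:stir}
|g(x)|\le\sum_{r\ge0}\frac{4^r}{(2r)!}\prod_{j=0}^{r-1}(|x|^2+j^2)=\cosh(\pi|x|).
\end{equation}
The equality is the power series of $\cosh(2|x|\arcsin v)$ at $v=1$.

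Let $f$ be a polynomial on the cube of degree at most $2k$, where $1\le k\le n$. By symmetrization \cite{Beals}, its average over $|z|=n\pm\ell w$ is an even polynomial $\bar f(w)$ of degree at most $2k$. Applying Eq.~\eqref{eq:stir} to Hamming weights spaced by $\lfloor n/k\rfloor\ge n/(2k)$ gives
\begin{equation}\label{eq:growth}
|\bar f(w)|\le\max_z|f(z)|\cdot e^{2\pi k\ell|w|/n}\qquad(w\in\mathbb C).
\end{equation}

Suppose that $P$ exists, and let $c_0$ be small. By Eq.~\eqref{eq:growth}, $|\bar P|\le2e^{2\pi\ell}$ on $|w|=1/c_0$. By Cauchy's estimates, its Taylor polynomial $P_0$ of degree $2\ell$ is within $c_0^{\,\ell}$ of $\bar P$ on $|w|\le2$. For $k<\ell$, let $h_k=\overline{h^k}$. It has degree at most $4k$, and Eq.~\eqref{eq:growth} gives $|h_k|\le(2c_0)^k$ on $|w|\le2$. Put
\[
\varphi(w)=\sum_{k=0}^{\ell-1}\frac{(-1)^kh_k(w)}{(1+w^2)^{k+1}} .
\]
Expand $1/(1+w^2+h)$ in powers of $h$ and average. This shows that $|P_0-\varphi|\le3c_0^{\,\ell}$ at the $4\ell+1$ nodes $w=t/\ell$ with $|t|\le2\ell$.

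The function $(1+w^2)^\ell(P_0-\varphi)$ is a polynomial of degree at most $4\ell$, bounded by $3(5c_0)^\ell$ at the nodes. On $|w|\le2$, Lagrange interpolation increases this bound by a factor of at most $(8\ell)^{4\ell}/(4\ell)!\le(2e)^{4\ell}$. On the circle $|w-\ii|=1/2$ we have $|1+w^2|\ge3/4$, so there $|P_0-\varphi|=O(c_0)$. The terms of $\varphi$ with $k\ge1$ also sum to $O(c_0)$. Hence $|P_0-1/(1+w^2)|=O(c_0)$ on that circle. But the contour integral of this difference has modulus $\pi$, which is a contradiction for small $c_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Draw the restriction and fill $S$ with independent uniform bits $z_e$. The bits $y_e$ are then independent with mean $q\le1/2$. Expand the state of the algorithm, as a function of $y$, in the orthonormal products of $\chi_e=(y_e-q)/\sqrt{q(1-q)}$.

The first estimate is the recording argument of \cite{Zhandry,HM}. Let $a_{t,j}$ be the norm of the part of degree at least $j$ after $t$ phase queries. In the basis $1,\chi_e$, multiplication by $(-1)^{y_e}$ has off-diagonal entries of modulus at most $2\sqrt q$. Hence $a_{t+1,j}\le a_{t,j}+2\sqrt q\,a_{t,j-1}$, and after all $T$ queries
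\[
a_{T,j}\le\binom Tj(2\sqrt q)^j\le(2eT\sqrt q/j)^j .
\]

Write $\chi_e=\chi_e^0+\chi_e^1$, where $\chi^1_e=\mathbf 1[e\in S](z_e-\frac12)/\sqrt{q(1-q)}$ and $\chi_e^0$ does not depend on $z$. The functions $1,\chi_e^0,\chi_e^1$ are orthogonal, and $\|\chi^1_e\|^2\le\rho/(2q)$. Expand every product accordingly. The resulting terms are mutually orthogonal. Those with at least $k$ factors $\chi^1$ have total squared norm at most
\begin{equation}\label{eq:tail}
a_{T,j}^2+\binom jk\Big(\frac\rho{2q}\Big)^k .
\end{equation}

Take $k=\lceil cn/2\rceil$ and $j=\lceil\theta nq/\rho\rceil$, with $\theta$ a small constant. Since $q/\rho\ge1/2$, we have $\theta n/2\le j\le2\theta nq/\rho$ for large $n$. If $\theta<c/(2e)$ and $c'<\theta/(2e)$, the quantity \eqref{eq:tail} is at most
\[
(2ec'/\theta)^{\theta n}+(2e\theta/c)^{cn/2}.
\]
Choose first $\theta$ and then $c'$ so that this is at most $e^{-(\beta+6)n}$.

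By Markov's inequality, except with probability $e^{-\beta n}$ over the restriction, the sum of these terms has mean squared norm at most $e^{-6n}$ over $z$. If $|S|\le2n$, its norm is at most $2^ne^{-3n}\le e^{-2n}$ at every $z$. The other terms form a vector-valued polynomial in $z$ of degree less than $cn/2$. The squared norm of its accepting part has degree at most $cn$, and it is within $3e^{-2n}\le e^{-n}$ of the acceptance probability.
\end{proof}

\end{document}
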